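\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Failure of backward uniqueness for wave equations with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p>2$ we construct two different finite energy solutions of $\p_t^2u-\Delta u+|\p_tu|^{p-1}\p_tu=0$ in $\R^3$ that coincide after a finite time. Thus the Lions--Strauss semigroup is not injective, and a solution is not determined by its forward radiation field. The initial data are radial, compactly supported and in $C^1\times C^0$, and for $p>3$ they are also in $H^2\times H^1$. For radial data in these classes, neither exponent can be lowered.
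\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that a wave equation with power damping can forget its initial data in finite time, and we identify the powers at which this begins to happen for radial solutions. We take the existence and forward uniqueness of solutions from Lions--Strauss~\cite{LS}. The rest of the argument is self-contained.

The equation is
\begin{equation}\label{CP}
\begin{gathered}
(\p_t^2-\Delta)u+g(\p_tu)=0\quad\text{in }(0,\infty)\times\R^3,\qquad g(v)=|v|^{p-1}v,\\
u(0,x)=\phi(x),\qquad \p_tu(0,x)=\psi(x),
\end{gathered}
\end{equation}
where $u$ is real and $p>1$. For every $(\phi,\psi)\in H^1\times L^2$ it has exactly one distributional solution with
\[
(u,\p_tu)\in C([0,\infty);H^1\times L^2),\qquad \p_tu\in L^{p+1}((0,\infty)\times\R^3);
\]
see \cite{LS}, and \cite{Strauss} for continuity in time. We call these \emph{finite energy solutions}. The same statement holds for the Dirichlet problem in an open set, with $H^1_0$ in place of $H^1$. Since $g$ is increasing, the energy $\frac12\int|\nabla_{t,x}(u_1-u_2)|^2\,dx$ of the difference of two solutions is nonincreasing.

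The problem of backward uniqueness asks whether this energy can reach zero in finite time when $u_1\ne u_2$. Gronwall's inequality rules this out if $\p_tu_j\in L^{p-1}_tL^\infty_x$, and in particular for smooth compactly supported solutions. To our knowledge, the question has remained open for finite energy solutions, and also for the strong solutions with data in $H^2\times H^1$. The examples of failure that we know for damped waves put a singularity in the equation or use a dissipative boundary condition. They include Majda's disappearing solutions~\cite{Majda} and the string with damping coefficient proportional to $1/x$ studied by Castro--Cox~\cite{CC}. By contrast, \eqref{CP} has constant coefficients and is polynomial when $p=3$ or $p=5$.

The closest earlier work concerns focusing. Joly--M\'etivier--Rauch~\cite{JMR95} discovered that strong nonlinear damping absorbs oscillations at a focal point in the high frequency limit, and in \cite{JMR00} that it can smooth singularities there. Carles--Rauch~\cite{CR} proved the absorption of short spherical pulses. These results show that very different incoming waves can produce nearly equal outgoing waves. We obtain exact equality.

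\begin{thm}\label{main}
Let $p>2$ and $T>0$. There are two different pairs of radial data $(\phi_j,\psi_j)\in C^1(\R^3)\times C^0(\R^3)$, $j=1,2$, supported in $\{|x|\le2T\}$, whose solutions agree outside the cone $\{|x|<T-t\}$. In particular,
\[
u_1(t)=u_2(t)\quad\text{for all }t\ge T.
\]
Their energies are at most $C_pT^{3-2/(p-1)}$. If $p>3$, the data may be taken in $H^2\times H^1$ as well.
\end{thm}

The range $p>2$ is the one in which the damping is of short range at infinity. Energy need not decay there, and asymptotically free solutions have been studied by Mochizuki--Motai~\cite{MM} and Matsuyama~\cite{Mat}. For radial compactly supported data and $p>2$, the forward radiation field of Friedlander~\cite{Fr},
\[
\mathcal R_+(\phi,\psi)(s)=\lim_{r\to\infty}r\,\p_tu(s+r,r),
\]
exists in $L^1_{\mathrm{loc}}(\R)$; see Lemma~\ref{radial}.

\begin{cor}\label{cor}
Let $p>2$. Then $\mathcal R_+$ is not injective. Moreover, in every nonempty open set $\Omega\subset\R^3$ and for every $T>0$, the time $T$ solution map of the Dirichlet problem for \eqref{CP} is not injective on any neighborhood of zero in $H^1_0\times L^2$.
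\end{cor}

The exponents $2$ and $3$ are the correct thresholds for radial solutions.

\begin{thm}\label{unique}
Let $u_1,u_2$ be finite energy solutions with radial compactly supported data. Assume either that $1<p<2$ and the data are in $C^1\times C^0$, or that $1<p<3$ and the data are in $H^2\times H^1$. If $u_1$ and $u_2$ have the same Cauchy data at some time $T>0$, then $u_1=u_2$.
\end{thm}

\begin{remark}
We do not settle the endpoint $p=2$, or the endpoint $p=3$ for strong solutions. We also do not know whether one of the two solutions in Theorem~\ref{main} can be zero.
\end{remark}

The mechanism is easiest to see for waves that are periodic in time. A large incoming spherical wave is damped until $|\p_tu|^{p-1}$ is close to a universal multiple of $1/|x|$, as in \cite{JMR95}. A signal leaving the origin must cross this wave. It feels the linearized damping $g'(\p_tu)$, which is $p$ times the damping $g(\p_tu)/\p_tu$ felt by the incoming wave. Because of this factor, the outgoing wave tends to zero in $C^1$ as the incoming amplitude tends to infinity. But a small outgoing wave is also produced by a small incoming wave. To fit infinitely many periods into a finite time, we replace periodicity by discrete self-similarity. The use of self-similar solutions to disprove uniqueness is familiar from parabolic equations \cite{HW,JS}.

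In Section~\ref{sec:cone} we write the radial equation as a first order system in a backward light cone. Section~\ref{sec:small} constructs small solutions with a prescribed trace on the cone. Section~\ref{sec:periodic} contains the main estimate, for periodic waves, and Section~\ref{sec:large} uses it to construct a large solution with a small trace. We prove Theorem~\ref{main} in Section~\ref{sec:proof} and Theorem~\ref{unique} in Section~\ref{sec:unique}. An appendix collects standard facts about finite energy solutions.

\section{Radial solutions in a backward light cone}\label{sec:cone}

Until the end of Section~\ref{sec:proof} we assume $p>2$ and set
\[
\beta=\frac1{p-1},\qquad \alpha=1-\beta .
\]
Thus $0<\alpha<1$, $(p-1)\alpha=p-2$ and $p\alpha+1-p=-\beta$. The constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $p$.

Place the tip of the cone at the origin, and let
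\[
\xi=\tfrac12(-t-|x|),\qquad \eta=\tfrac12(-t+|x|),\qquad r=\eta-\xi=|x|.
\]
The cone $\{|x|\le-t\}$ becomes $\Sigma=\{0\le\xi\le\eta\}$, and both coordinates decrease as time increases. Write $u=2^{p\beta}W/r$, $A=W_\xi$ and $B=W_\eta$. Since $\p_t=-\frac12(\p_\xi+\p_\eta)$ and $\p_t^2-\p_r^2=\p_\xi\p_\eta$, the radial equation takes the form
\begin{equation}\label{sys}
A_\eta=B_\xi=F(r,A+B),\qquad A+B=0\ \text{ on }r=0,
\end{equation}
where $F(r,\sigma)=r^{1-p}g(\sigma)$. Here $A$ is the incoming wave and $B$ the outgoing wave. The system is invariant under change of sign, under translation along the diagonal, and under $(A,B)\mapsto\lambda^{-\alpha}(A,B)(\lambda\xi,\lambda\eta)$.

For a solution we write
\[
\sigma=A+B,\qquad F=F(r,\sigma),\qquad a=p\,|\sigma/r|^{p-1},\qquad S=\Big(a-\frac{p-1}r\Big)F.
\]
If the solution is $C^1$, we also set $X=\sigma_\xi$, $Y=\sigma_\eta$ and $P=B_\eta$. In that case $\sigma/r$ is continuous up to the axis $r=0$. Hence $F=rg(\sigma/r)$ is a $C^1$ function of $(\xi,\eta)$, with $F_\xi+F_\eta=a(X+Y)$ and $F_\eta=aY-(p-1)F/r$. It follows that
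\begin{gather}
X=A_\xi+A_\eta,\qquad Y=P+F,\label{XYdef}\\
X_\eta=Y_\xi=a(X+Y),\qquad X+Y=0\ \text{ on }r=0,\label{XY}\\
P_\xi=aP+S.\label{Peq}
\end{gather}

Our solutions will oscillate on the scale $h=\delta\eta$, where $0<\delta\le\frac14$ is a parameter. Define the weights
\[
\omega=h^{-\beta}\min(r,h),\qquad k=(\omega/r)^{p-1}=h^{-1}\min(1,h/r)^{p-1}.
\]
Since $p>2$, we have, uniformly in $\delta$,
\begin{equation}\label{kint}
\int_0^\eta k\,d\xi\le C,\qquad \int_\xi^{2\xi}k\,d\eta\le C,\qquad k\le\frac{C\delta^{p-2}}\eta\ \text{ for }\eta\ge2\xi .
\end{equation}
If a function $f(\eta)$ satisfies $|f|\le h^\alpha$ and $|f'|\le h^{-\beta}$ on $[\xi,\infty)$, then
\begin{equation}\label{diff}
|f(\eta)-f(\xi)|\le C\omega(\xi,\eta).
\end{equation}
Indeed, for $r\ge h$ this follows from the first bound. For $r\le h$ it follows from the second, since then $\xi\ge\frac34\eta$.

We say that a solution of \eqref{sys} has \emph{size $K$} if it is continuous on $\Sigma$, is $C^1$ where $\xi>0$, and satisfies
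\[
|A|,|B|\le Kh^\alpha,\qquad |B_\xi|,|B_\eta|\le Kh^{-\beta}.
\]
Its \emph{outgoing trace} is $b(\eta)=B(0,\eta)$.

\begin{lemma}\label{size}
There is $C_1=C_1(p)$ with the following properties, where $\kappa=C_1K^{p-1}\delta^{p-2}$. Every solution of size $K$ satisfies
\begin{equation}\label{Xbound}
|X|\le4Ke^{C_1K^{p-1}}(\delta\xi)^{-\beta}(\eta/\xi)^\kappa .
\end{equation}
If $\kappa<\alpha$, then two solutions of size $K$ with the same outgoing trace also have the same values $A(0,\eta)$.
\end{lemma}

\begin{proof}
We have $|\sigma|\le2Kh^\alpha$ and $|Y|\le2Kh^{-\beta}$. So \eqref{diff} gives $|\sigma|\le CK\omega$, and hence $a\le CK^{p-1}k$. Since $X=-Y$ on the axis, \eqref{XY} and Gronwall's inequality give
\[
|X(\xi,\eta)|\le4K(\delta\xi)^{-\beta}\exp\int_\xi^\eta a(\xi,s)\,ds .
\]
Now \eqref{Xbound} follows from \eqref{kint}.

Letting $\xi\to0$ in \eqref{sys}, we find $A(0,\eta)=\int_0^\eta F(s,A(0,s)+b(s))\,ds$. If $C_1$ is large, $F(s,\cdot)$ has Lipschitz constant at most $\kappa/s$ on $\{|\sigma|\le2K(\delta s)^\alpha\}$. For two solutions with the same trace, the finite number $D=\sup_\eta\eta^{-\alpha}|A_1-A_2|(0,\eta)$ therefore satisfies $D\le\kappa D/\alpha$.
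\end{proof}

\section{Small solutions with a prescribed outgoing trace}\label{sec:small}

We first solve \eqref{sys} backward in time from a small trace. It is important that the smallness threshold does not depend on $\delta$.

\begin{prop}\label{small}
There is $\eps_0=\eps_0(p)>0$ such that the following holds for $0<\eps\le\eps_0$ and $0<\delta\le\frac14$. If $b\in C^1(0,\infty)$ satisfies
\begin{equation}\label{bsmall}
|b(\eta)|\le\eps(\delta\eta)^\alpha,\qquad |b'(\eta)|\le\eps(\delta\eta)^{-\beta},
\end{equation}
then $b$ is the outgoing trace of a solution of size $C\eps$.
\end{prop}

\begin{proof}
Consider continuous functions $\sigma$ on $\Sigma$ such that $\sigma_\eta$ is continuous where $\xi>0$. Let $\|\sigma\|$ be the least $R$ for which $|\sigma|\le R\omega$ and $|\sigma_\eta|\le Rh^{-\beta}$. The functions of finite norm form a Banach space.

With $v=\sigma/r$ we have
\begin{equation}\label{Fv}
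F=rg(v),\qquad F_\eta=g'(v)\sigma_\eta-(p-1)g(v).
\end{equation}
So if $\|\sigma\|\le R$, then
\[
|F|\le R^pkh^\alpha\le R^ph^{-\beta},\qquad |F_\eta|\le CR^pkh^{-\beta}.
\]
Regarding $F$ as a function of $(\xi,\eta)$, set $N=\int_0^\xi F(s,\eta)\,ds$ and $H=\int_\xi^\eta F(\xi,s)\,ds$. By \eqref{kint}, and since $\alpha>0$,
\[
|N|+|H|\le CR^ph^\alpha,\qquad |N_\eta|+|H_\eta|\le CR^ph^{-\beta}.
\]
Define
\[
B=b+N,\qquad A(\xi,\eta)=H(\xi,\eta)-B(\xi,\xi),\qquad \mathcal T\sigma=A+B .
\]
These functions are continuous on $\Sigma$ by dominated convergence, and \eqref{diff} gives $\|\mathcal T\sigma\|\le C(\eps+R^p)$.

Since $|g'(v)-g'(\tilde v)|\le C(|v|+|\tilde v|)^{p-2}|v-\tilde v|$, the same estimates applied to differences in \eqref{Fv} show that $\mathcal T$ has Lipschitz constant $CR^{p-1}$ on the ball of radius $R$. Thus, for small $\eps$, it has a fixed point of norm at most $C\eps$. The corresponding pair $(A,B)$ solves \eqref{sys}, has trace $b$, and obeys the required bounds.

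It remains to check that the solution is $C^1$ for $\xi>0$. This is clear for $B$. The function $Z(\xi,r)=\sigma(\xi,\xi+r)$ satisfies
\[
Z(\xi,r)=B(\xi,\xi+r)-B(\xi,\xi)+\int_0^r s\,g\big(Z(\xi,s)/s\big)\,ds .
\]
Its difference quotients in $\xi$ solve linear Volterra equations. Their coefficients converge locally uniformly to $a$, because $v$ is continuous. By Gronwall's inequality the quotients converge locally uniformly. Hence $\sigma$ and $A$ are $C^1$.
\end{proof}

\section{Periodic waves of large amplitude}\label{sec:periodic}

In this section $(A,B)$ is a continuous solution of \eqref{sys} on the whole half-plane $\{\xi\le\eta\}$, with the differential equations holding for $r>0$. We assume that
\begin{equation}\label{per}
\begin{gathered}
(A,B)(\xi+1,\eta+1)=-(A,B)(\xi,\eta),\\
A(\xi,\eta)-M\sin\pi\xi\to0\quad\text{uniformly as }r\to\infty .
\end{gathered}
\end{equation}

\begin{prop}\label{periodic}
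There are constants $r_1\ge2$ and $c,C>0$, depending only on $p$, with the following properties. For $r\ge r_1$,
\begin{equation}\label{KO}
|\sigma|\le Cr^\alpha,\qquad |F|\le Cr^{-\beta},\qquad |S|\le Cr^{-1-\beta}.
\end{equation}
If $L=cM^{1/\alpha}$ and $r_1\le r\le L$, then for every $\eta$,
\begin{equation}\label{depth}
\int_r^La(\eta-s,\eta)\,ds\ge\frac{3\alpha}2\log\frac Lr-C .
\end{equation}
\end{prop}

What matters in \eqref{depth} is that the coefficient of the logarithm is larger than $\alpha$.

\begin{proof}
Let $m(r)$ and $n(r)$ be the maxima of $|A|$ and $|B|$ on the line $\eta-\xi=r$. By \eqref{per} they are also the maxima of $A$ and $B$.

\emph{Step 1: $n\le m\le M$, and $m$ is nondecreasing.} For an even convex $C^1$ function $\Phi$, set
\[
J(r)=\int_0^1\Phi(A(\xi,\xi+r))\,d\xi-\int_0^1\Phi(B(\eta-r,\eta))\,d\eta .
\]
Then $J(0)=0$. By periodicity,
\[
J'(r)=\int_0^1\big[(\Phi'(A)-\Phi'(-B))F\big](\xi,\xi+r)\,d\xi\ge0,
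\]
since $F$ has the sign of $A+B$. For a given $r$, the choice $\Phi(z)=(|z|-m(r))_+^2$ shows that $n(r)\le m(r)$.

At a point where $A=m(r)$ we therefore have $A_\eta=F\ge0$. So the continuous function $m$ has nonnegative right Dini derivatives and is nondecreasing. Its limit at infinity is $M$.

\emph{Step 2: averaging over a period.} Fix $r\ge2$, and put
\[
\bar m=m(r+2),\qquad e=r^{1-p}\bar m^{p-1}+r^{-1}.
\]
In the strip $r\le\eta-\xi\le r+2$ we have $|A|,|B|\le\bar m$ and $|F|\le Ce\bar m$. Let $\eta-\xi=r$ and $0\le s\le1$. Then $A(\xi,\eta+s)$ and $A(\xi,\eta+s+1)$ both equal $A(\xi,\eta)+O(e\bar m)$, while
\[
B(\xi,\eta+s+1)=-B(\xi-1,\eta+s)=-B(\xi,\eta+s)+O(e\bar m).
\]
Write $G(z,z')=g(z+z')+g(z-z')$. Integrating the equation for $A$, we obtain
\begin{equation}\label{avA}
A(\xi,\eta+2)-A(\xi,\eta)=r^{1-p}\Big(\int_0^1G\big(A(\xi,\eta),B(\xi,\eta+s)\big)\,ds+O(e\bar m^p)\Big).
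\end{equation}
If instead $\eta-\xi=r+2$, we use $A(\xi+s+1,\eta)=-A(\xi+s,\eta-1)$ in the same way and get
\begin{equation}\label{avB}
B(\xi+2,\eta)-B(\xi,\eta)=r^{1-p}\Big(\int_0^1G\big(B(\xi,\eta),A(\xi+s,\eta)\big)\,ds+O(e\bar m^p)\Big).
\end{equation}
For $z\ge0$, the function $G(z,\cdot)$ is even and is nondecreasing on $[0,\infty)$. Hence $G(z,z')\ge2z^p$.

\emph{Step 3: the bound for $A$.} Apply \eqref{avA} at a point where $A=m(r)$. This gives
\[
\bar m\ge m(r)+r^{1-p}\big(2m(r)^p-Ce\bar m^p\big).
\]
The bound for $F$ also gives $m(r)\ge(1-Ce)\bar m$. So there is $e_0=e_0(p)>0$ such that
\begin{equation}\label{step}
m(r)\le\bar m\,(1-r^{1-p}\bar m^{p-1})\qquad\text{if }e\le e_0 .
\end{equation}

We claim that $m(r)\le2^\beta r^\alpha$ for all $r\ge r_0$, where $r_0=r_0(p)$ is large. This holds for all sufficiently large $r$ because $m\le M$. It is therefore enough to pass from $r+2$ to $r$. If $\bar m\le2^\beta(r+2)^\alpha$, then $e\le C/r\le e_0$. If we also had $m(r)>2^\beta r^\alpha$, then $r^{1-p}\bar m^{p-1}>2/r$, and \eqref{step} would give
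\[
m(r)\le2^\beta(r+2)^\alpha(1-2/r)\le2^\beta r^\alpha .
\]
This contradiction proves the claim. Since $n\le m$, the bounds \eqref{KO} follow.

\emph{Step 4: the bound for $B$.} Apply \eqref{avB} at a point where $B=n(r+2)$. With Step 3 this gives $n(r+2)\le n(r)+Cr^{-1-\beta}$ for $r\ge r_0$. For $r\le r_0+2$ we have $n(r)\le m(r_0+2)\le C$. Summing, we find $|B|\le C_0$ everywhere, with $C_0$ independent of $M$.

\emph{Step 5: the lower bound.} Fix $\xi$ with $\sin\pi\xi\ge s_0=\sin\frac\pi8$, and let $z(r)=A(\xi,\xi+r)+C_0$. Then $z'\le r^{1-p}g(z)$ and $z(\infty)\ge Ms_0$. Integrating inward from infinity, as long as $z>0$, we get
\[
z(r)^{1-p}\le(Ms_0)^{1-p}+\alpha^{-1}r^{2-p}.
\]
In particular $z$ stays positive for all $r>0$. For $r\le L=cM^{1/\alpha}$ it follows that
\[
z^{p-1}\ge\frac{r^{p-2}}{\alpha^{-1}+s_0^{1-p}c^{p-2}},\qquad \sigma\ge z-2C_0 .
\]
Since $p>2$, we can choose $c$ small and then $r_1\ge r_0$ large, both depending only on $p$, so that
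\[
a=p\,r^{1-p}|\sigma|^{p-1}\ge\frac{2\alpha}r\qquad\text{for }r_1\le r\le L.
\]
The same holds when $\sin\pi\xi\le-s_0$. The set $\{|\sin\pi\xi|\ge s_0\}$ fills three quarters of every unit interval, and \eqref{depth} follows.
\end{proof}

\section{Large solutions with a small outgoing trace}\label{sec:large}

Let $\lambda=e^\delta$. We say that a function $f$ has \emph{degree $\gamma$} if
\[
f(\lambda\xi,\lambda\eta)=-\lambda^\gamma f(\xi,\eta).
\]
The minus sign lets us bound $f$ by its derivatives. Indeed, $\lambda-1\le2\delta$, so a $C^1$ function of degree $\alpha$ satisfies
\begin{equation}\label{poincare}
|f(\xi,\eta)|\le\tfrac12|f(\xi,\eta)-f(\lambda\xi,\lambda\eta)|
\le\delta\sup_{1\le s\le\lambda}\big(\xi|f_\xi(s\xi,s\eta)|+\eta|f_\eta(s\xi,s\eta)|\big).
\end{equation}

Let $\mathcal W=\{0<\xi\le\eta\le2\xi\}$. For $M\ge1$ set
\[
X^\circ(\xi)=\pi M(\delta\xi)^{-\beta}\cos\big(\pi\delta^{-1}\log\xi\big),
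\]
which has degree $-\beta$. We write $K_M$ for constants that depend on $p$ and $M$ but not on $\delta$.

\subsection{Existence}

\begin{prop}\label{large}
For $M\ge1$ and all sufficiently small $\delta$, there is a solution of \eqref{sys} of degree $\alpha$ and size $K_M$ such that
\begin{equation}\label{wedge}
X(\xi,2\xi)=X^\circ(\xi),\qquad |X|,|Y|\le\pi M(\delta\xi)^{-\beta}\ \text{ in }\mathcal W .
\end{equation}
Its outgoing trace $b$ belongs to $C^1(0,\infty)$, and whenever $r\ge h$,
\begin{equation}\label{tail}
|b'(\eta)|\le|P(\xi,\eta)|+K_Mh^{-\beta}(h/r)^{p-1}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: construction of $\sigma$ in $\mathcal W$.} Let $\mathcal K$ be the set of locally Lipschitz functions $\sigma$ of degree $\alpha$ on $\mathcal W$ that vanish on the axis and satisfy $|\sigma_\xi|,|\sigma_\eta|\le\pi M(\delta\xi)^{-\beta}$. It is convex. By the Arzel\`a--Ascoli theorem it is compact in the norm $\sup\xi^{-\alpha}|\sigma|$.

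For $\sigma\in\mathcal K$, the function $a=p|\sigma/r|^{p-1}$ is continuous off the axis and satisfies
\[
0\le a\le K_M/(\delta\xi),\qquad a(\lambda\xi,\lambda\eta)=\lambda^{-1}a(\xi,\eta).
\]
With this coefficient we solve the linear system \eqref{XY}, subject to $X(\xi,2\xi)=X^\circ(\xi)$. Its integral form is
\begin{align*}
X(\xi,\eta)&=e^{-\int_\eta^{2\xi}a(\xi,\cdot)}X^\circ(\xi)-\int_\eta^{2\xi}e^{-\int_\eta^sa(\xi,\cdot)}\,(aY)(\xi,s)\,ds,\\
Y(\xi,\eta)&=-e^{-\int_\xi^\eta a(\cdot,\eta)}X(\eta,\eta)-\int_\xi^\eta e^{-\int_\xi^sa(\cdot,\eta)}\,(aX)(s,\eta)\,ds .
\end{align*}
In each line the absolute values of the weights have total mass one.

We work with continuous functions of degree $-\beta$ and the norm $\|f\|=\sup(\delta\xi)^\beta|f|$. The second line defines a linear map $X\mapsto Y$ of norm at most one. The first line gives
\[
(\delta\xi)^\beta|X|\le\theta\,\pi M+(1-\theta)\|Y\|,\qquad \theta=e^{-\int_\eta^{2\xi}a(\xi,\cdot)}\ge e^{-K_M/\delta}.
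\]
So the composite map $X\mapsto Y\mapsto X$ is an affine contraction, uniformly for $\sigma\in\mathcal K$, and it preserves the ball of radius $\pi M$. We obtain a unique solution, and it satisfies $\|X\|,\|Y\|\le\pi M$.

Set $\tilde\sigma(\xi,\eta)=\int_\xi^\eta Y(\xi,s)\,ds$. By \eqref{XY} we have $\tilde\sigma_\xi=X$ and $\tilde\sigma_\eta=Y$. Thus $\tilde\sigma\in\mathcal K\cap C^1$.

The map $\sigma\mapsto\tilde\sigma$ is continuous. Indeed, if $\sigma_j\to\sigma$ in $\mathcal K$, then $\xi a_j$ is bounded and converges to $\xi a$ uniformly on each set $\{r\ge\tau\xi\}$ with $\tau>0$. So the integrals of $|a_j-a|$ over horizontal and vertical segments in $\mathcal W$ tend to zero uniformly. The contractions therefore converge in norm, and so do their fixed points. Schauder's theorem now gives $\sigma=\tilde\sigma$.

\emph{Step 2: construction of $A$ and $B$ in $\mathcal W$.} The function $F=F(r,\sigma)$ is $C^1$, has degree $-\beta$, and satisfies $F_\xi+F_\eta=X_\eta$. Hence the form $(X-F)\,d\xi+F\,d\eta$ is closed. Let $A$ be a primitive. Then $A(\lambda\xi,\lambda\eta)+\lambda^\alpha A(\xi,\eta)$ is constant, and after adding a constant to $A$ we may assume that it vanishes. With $B=\sigma-A$ we have a $C^1$ solution of \eqref{sys} of degree $\alpha$.

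By \eqref{poincare}, $|\sigma|\le K_Mh^\alpha$. Also $|\sigma/r|\le K_Mh^{-\beta}$, so $|F|=|\sigma/r|^{p-1}|\sigma|\le K_Mh^{-\beta}$. Thus all first derivatives of $A$ and $B$ are bounded by $K_Mh^{-\beta}$. Using \eqref{poincare} again, we get $|A|,|B|\le K_Mh^\alpha$.

\emph{Step 3: extension to $\Sigma$.} In the region $0\le2\xi\le\eta$ we solve
\[
A(\xi,\eta)=A(\xi,2\xi)+\int_{2\xi}^\eta F(\xi,s)\,ds,\qquad
B(\xi,\eta)=B(\tfrac\eta2,\eta)-\int_\xi^{\eta/2}F(s,\eta)\,ds,
\]
where $F$ stands for $F(r,A+B)$ as a function of $(\xi,\eta)$. Here $r\ge\eta/2$. So on $\{|\sigma|\le K_Mh^\alpha\}$ the nonlinearity has Lipschitz constant at most $K_M\delta^{p-2}/\eta$. For small $\delta$ these equations therefore define a contraction on a ball of radius $K_M$ in the norm $\sup h^{-\alpha}(|A|+|B|)$.

The fixed point is continuous up to $\xi=0$, and it has degree $\alpha$ by uniqueness. For $\xi>0$ it solves a semilinear hyperbolic system with $C^1$ nonlinearity and with $C^1$ data on the noncharacteristic line $\eta=2\xi$. It is therefore $C^1$, and it joins the solution in $\mathcal W$ in a $C^1$ way.

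We now have $|\sigma|\le K_Mh^\alpha$ on $\Sigma$. For $r\ge h$ this implies
\[
|F|\le K_Mh^{-\beta}(h/r)^{p-1},\qquad |S|\le K_Mh^{-1-\beta}(h/r)^p .
\]
Since $a\ge0$, integrating \eqref{Peq} in the direction of decreasing $\xi$ gives
\[
|P(\xi',\eta)|\le|P(\xi,\eta)|+K_Mh^{-\beta}(h/r)^{p-1},\qquad 0<\xi'\le\xi\le\eta-h .
\]
The choice $\xi=\eta/2$ shows that the solution has size $K_M$. By \eqref{Peq}, $P(\xi',\cdot)$ converges locally uniformly on $(0,\infty)$ as $\xi'\to0$. Hence $b\in C^1(0,\infty)$, and \eqref{tail} holds.
\end{proof}

\subsection{Smallness of the trace}

\begin{prop}\label{trace}
For every $\eps>0$ there is $M\ge1$ such that, for all sufficiently small $\delta$, the outgoing trace of the solution in Proposition~\ref{large} satisfies \eqref{bsmall}.
\end{prop}

\begin{proof}
Since $b$ has degree $\alpha$, the second bound in \eqref{bsmall} implies the first, by \eqref{poincare}. It also suffices to check the second bound for $1\le\eta\le\lambda$. So we must show that
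\[
\ell(M)=\limsup_{\delta\to0}\ \sup_{1\le\eta\le\lambda}(\delta\eta)^\beta|b'(\eta)|
\]
tends to zero as $M\to\infty$. Fix $M$ so large that $L\ge r_1$ in Proposition~\ref{periodic}. Choose $\delta\to0$ and $\eta_\delta=1+\delta z_\delta$ along which the upper limit is attained, with $z_\delta\to z_0\in[0,2]$.

The rescaled functions
\[
(A_\delta,B_\delta)(y,z)=\delta^{-\alpha}(A,B)(1+\delta y,1+\delta z)
\]
solve \eqref{sys}. We give the subscript $\delta$ to the quantities associated with them. They are uniformly bounded and uniformly Lipschitz on compact subsets of $\{y\le z\}$. A subsequence converges locally uniformly to a solution $(A_*,B_*)$. Since $\lambda(1+\delta y)=1+\delta(y+1+o(1))$, the limit satisfies the first condition in \eqref{per}.

To check the second condition, integrate \eqref{XY} from $\eta$ to $2\xi$, using \eqref{wedge} and $|\sigma|\le K_Mh^\alpha$. For $z>y$ this gives, locally uniformly,
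\[
|X_\delta(y,z)-\pi M\cos\pi y|\le K_M(z-y)^{2-p}+o(1).
\]
By \eqref{XYdef},
\[
A_\delta(y+1,z+1)-A_\delta(y,z)=\int_0^1X_\delta(y+s,z+s)\,ds .
\]
In the limit we obtain $|A_*(y,z)-M\sin\pi y|\le K_M(z-y)^{2-p}$. Thus Proposition~\ref{periodic} applies to $(A_*,B_*)$.

Let $\Pi(r)=P_\delta(z_\delta-r,z_\delta)$. By \eqref{Peq}, $\Pi'=-a_\delta\Pi-S_\delta$. So for fixed $R\ge L$,
\begin{equation}\label{duhamel}
|\Pi(R)|\le|\Pi(r_1)|\,e^{-\int_{r_1}^Ra_\delta}+\int_{r_1}^R|S_\delta(r)|\,e^{-\int_r^Ra_\delta}\,dr .
\end{equation}
On $[r_1,R]$, the coefficients $a_\delta$ and $S_\delta$ converge uniformly to those of $(A_*,B_*)$ on the line $z=z_0$. Since $P=Y-F$, the bounds \eqref{wedge} and \eqref{KO} give $\limsup|\Pi(r_1)|\le CM$, with $C$ independent of $M$.

We pass to the limit in \eqref{duhamel} and use \eqref{KO}, \eqref{depth} and \eqref{tail}. The result is
\[
\ell(M)\le CML^{-3\alpha/2}+C\int_{r_1}^\infty r^{-1-\beta}\min(1,r/L)^{3\alpha/2}\,dr+K_MR^{1-p}.
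\]
Let $R\to\infty$ to remove the last term. Since $L=cM^{1/\alpha}$, the first term is $CM^{-1/2}$. The integral tends to zero as $M\to\infty$ by dominated convergence.
\end{proof}

\section{Solutions that coincide after a finite time}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Choice of parameters.} By \eqref{Xbound}, we can fix $\eps\le\eps_0$ so small that every solution given by Proposition~\ref{small} has size $1$ and satisfies $|X(\xi,2\xi)|\le(\delta\xi)^{-\beta}$. Take $M$ from Proposition~\ref{trace}, and let $K=K_M\ge1$ be the size in Proposition~\ref{large}. Then choose $\delta$ so small that both of these propositions apply and that $\kappa<\alpha$ in Lemma~\ref{size}. If $p>3$, we also require $\beta+\kappa<\frac12$. All parameters now depend only on $p$.

Let $(A_1,B_1)$ be the solution from Proposition~\ref{large}, and let $b$ be its trace. Let $(A_2,B_2)$ be the solution from Proposition~\ref{small} with the same trace. At the points $\xi=\lambda^{-i}$, $i\in\mathbb N$, we have
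\[
|X_1(\xi,2\xi)|=\pi M(\delta\xi)^{-\beta}>|X_2(\xi,2\xi)|.
\]
So $\sigma_1\ne\sigma_2$ in every neighborhood of the tip.

\emph{The solutions in the cone.} Set $W_j=\int_\xi^\eta B_j(\xi,s)\,ds$, so that $dW_j=A_j\,d\xi+B_j\,d\eta$. On $\mathcal C=\{|x|\le-t,\ -1\le t<0\}$ define
\[
U_j=2^{p\beta}\frac{W_j}r=2^{p\beta}\int_0^1B_j(\xi,\xi+\theta r)\,d\theta .
\]
The last formula shows that $\p_rU_j=0$ on the axis, where $\p_\xi B_j=0$. Hence $U_j\in C^1(\mathcal C)$. Since $\beta<1$, it also gives
\begin{equation}\label{Ubounds}
|U_j|\le C|t|^\alpha,\qquad |\nabla_{t,x}U_j|\le C|t|^{-\beta}.
\end{equation}
Each $U_j$ solves the wave equation in \eqref{CP} classically in the interior of $\mathcal C$ away from the axis. Being $C^1$, it solves it across the axis in the sense of distributions. By \eqref{Ubounds}, the $H^1\times L^2$ norm of $(U_j,\p_tU_j)$ on $\{|x|<-t\}$ tends to zero as $t\to0$. Moreover $\p_tU_j\in L^{p+1}(\mathcal C)$, because $(p+1)\beta<3$.

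On the lateral boundary $\xi=0$ we have $B_1=B_2$, and so $W_1=W_2$. By Lemma~\ref{size}, also $A_1=A_2$ there. Let $D$ be the extension of $U_2-U_1$ by zero to $[-1,\infty)\times\R^3$. It is $C^1$ for $t<0$, and $(D,\p_tD)\in C([-1,\infty);H^1\times L^2)$. No boundary terms arise on the cone or at $t=0$. Therefore
\begin{equation}\label{Deq}
(\p_t^2-\Delta)D=-\mathbf 1_{\mathcal C}\big(g(\p_tU_2)-g(\p_tU_1)\big).
\end{equation}

\emph{Extension.} Extend the Cauchy data of $U_1$ at $t=-1$ to a radial pair in $C^1\times C^0$ that is smooth on $\{|x|\ge1\}$ and supported in $\{|x|\le2\}$. Let $u_1$ be the finite energy solution on $[-1,\infty)$ with these data. By Lemma~\ref{local}, $u_1=U_1$ in $\mathcal C$. It then follows from \eqref{Deq} that $u_2=u_1+D$ is also a finite energy solution. The two solutions are different and agree outside $\mathcal C$. By forward uniqueness, their data at $t=-1$ are different.

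\emph{Regularity.} The second derivatives of $W_j$ are $X_j-F_j$, $F_j$ and $P_j$. By \eqref{Xbound}, at $t=-1$ they are bounded by $C(1-r)^{-\beta-\kappa}$. If $p>3$, this is square integrable on $(0,1)$. For a radial function $f$, the norms $\|\Delta f\|_{L^2(\R^3)}$ and $\|\nabla f\|_{L^2(\R^3)}$ are constant multiples of $\|(rf)''\|_{L^2(dr)}$ and $\|(rf)'\|_{L^2(dr)}$. Thus both pairs of data are in $H^2\times H^1$.

Finally, replace $u_j$ by $T^\alpha u_j(t/T-1,x/T)$. This preserves the equation and multiplies the energy by $T^{3-2\beta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The two solutions agree for large times, so they have the same radiation field.

For the second statement, apply Theorem~\ref{main} with a small time $T'\le T$. By Lemma~\ref{local}, both solutions are supported in $\{|x|\le3T'\}$ up to time $T'$. After a translation, they solve the Dirichlet problem in $\Omega$ on $[0,T']$ and have the same Cauchy data at $T'$. So the Dirichlet solutions also agree at time $T$. Their initial data tend to zero in $H^1_0\times L^2$ as $T'\to0$.
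\end{proof}

\section{Backward uniqueness below the thresholds}\label{sec:unique}

In this section constants may depend on the solutions.

\begin{proof}[Proof of Theorem~\ref{unique}]
By Lemma~\ref{radial}, in either case $|\p_tu_j|^{p-1}\le Cr^{-\gamma}$ for some $\gamma<1$. Let $w=r(u_1-u_2)$, extended as an odd function of $r$. Then
\[
w_{tt}-w_{rr}=-q\,w_t,\qquad 0\le q\le C|r|^{-\gamma},
\]
where $q$ is the difference quotient of $g$ between $\p_tu_1$ and $\p_tu_2$.

Work in the slab $T-\tau\le t\le T$. There $I=\iint q\,w_t^2\,dr\,dt$ is finite, because $\p_tu_j\in L^{p+1}$. The integral of $q\,dt$ along any characteristic segment in the slab is at most $Q=C\tau^{1-\gamma}$.

Since $w$ has zero Cauchy data at time $T$, d'Alembert's formula and the Cauchy--Schwarz inequality give, almost everywhere,
\[
w_t(t,r)^2\le\frac Q2\sum_\pm\int_{T-\tau}^T(q\,w_t^2)\big(s,r\pm(s-t)\big)\,ds .
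\]
Multiply by $q$ and integrate each term along its own family of characteristics. This gives $I\le Q^2I$. If $\tau$ is so small that $Q<1$, then $I=0$. Hence $qw_t=0$, and so $w=0$ in the slab. Finitely many such steps reach $t=0$.
\end{proof}

\appendix

\section{Standard properties of finite energy solutions}

The following facts are well known, and we recall their proofs. Estimates of the kind used in Lemma~\ref{radial}(i) appear in \cite{JMR00,CR}.

\begin{lemma}\label{local}
Let $u$ and $\tilde u$ solve the equation in \eqref{CP} in a truncated backward light cone. Assume that there they have the regularity of finite energy solutions. If their Cauchy data agree on the base, then they agree in the cone.
\end{lemma}

\begin{proof}
The difference $d=u-\tilde u$ satisfies $(\p_t^2-\Delta)d=-f$, where $f\in L^{(p+1)/p}$, $d_t\in L^{p+1}$ and $fd_t\ge0$. Mollify in $x$ and apply the linear energy inequality in a slightly smaller cone. The source term converges to $-\iint fd_t\le0$, so $d=0$.
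\end{proof}

\begin{lemma}\label{radial}
Let $u$ be a finite energy solution with radial compactly supported data. With constants depending on the data:
\begin{enumerate}
\item[(i)] If $1<p<2$ and the data are in $C^1\times C^0$, then $|u_t|\le C/r$.
\item[(ii)] If the data are in $H^2\times H^1$, then $|u_t|\le Cr^{-1/2}$.
\item[(iii)] If $p>2$, then $r\,u_t(s+r,r)$ converges in $L^1_{\mathrm{loc}}(\R_s)$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=ru$, $w_\pm=w_t\pm w_r$ and $f=rg(u_t)$, so that $(\p_t\mp\p_r)w_\pm=-f$ for $r>0$. Since $u_t\in L^{p+1}$, H\"older's inequality gives, for every measurable set $E$,
\begin{equation}\label{holder}
\iint_E|f|\,dr\,dt\le C\Big(\iint_Er^{1-p}\,dr\,dt\Big)^{1/(p+1)}.
\end{equation}

(i) For $p<2$, the source $f$ is integrable up to $r=0$, and the equations hold on the whole line for the odd extension of $w$. Let $\Phi$ be even, convex, Lipschitz and $C^1$, with $\Phi(0)=0$. Then
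\[
\frac d{dt}\int\big(\Phi(w_+)+\Phi(w_-)\big)\,dr=-\int f\,\big(\Phi'(w_+)-\Phi'(-w_-)\big)\,dr\le0,
\]
since $f$ has the sign of $w_++w_-$. Choose $\Phi$ to vanish exactly on a bounded interval containing the initial values of $w_\pm$. It follows that $w_\pm$ stay bounded, and hence so does $ru_t$.

(ii) The energy of $u(t,\cdot+y)-u(t,\cdot)$ is nonincreasing for each $y\in\R^3$. Dividing by $|y|^2$ and letting $y\to0$, we see that $\nabla u_t$ is bounded in $L^2$. Now use the radial inequality $|v(r)|\le Cr^{-1/2}\|\nabla v\|_{L^2}$.

(iii) For $p>2$, \eqref{holder} shows that $f$ is integrable on each set $\{|t-r|\le R,\ r\ge1\}$. So $w_-(s+r,r)$ converges in $L^1_{\mathrm{loc}}$. Also $w_+(s+r,r)\to0$ in $L^1_{\mathrm{loc}}$, because $w_+$ vanishes when $r-t$ is large. Since $ru_t=\frac12(w_++w_-)$, the claim follows.
\end{proof}

\end{document}
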